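\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dt}{\text{\rm d}t}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{{\rm Var}}

\numberwithin{equation}{section}

\begin{document}

\title{A pointwise derivative bound for fractional maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on the real line, the derivative of the uncentered fractional maximal function is controlled pointwise by the classical maximal function and its derivative. This gives a short and self-contained proof of the endpoint bound of Carneiro and Madrid for $BV$-functions, and it also yields the sharp constant.
\end{abstract}

\maketitle

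\section{Introduction}

\subsection{Historical overview}
For $0\leq\beta<1$ and $f\in L^1_{loc}(\R)$, consider the uncentered fractional maximal function
\begin{equation*}
\wt M_\beta f(x)=\sup_{I\ni x}\,\frac{1}{|I|^{1-\beta}}\int_I|f|,
\end{equation*}
where $I$ ranges over the compact intervals of positive length. The case $\beta=0$ is the uncentered Hardy-Littlewood maximal function $\wt Mf$. The action of maximal operators on $W^{1,p}$, for $p>1$, was first studied by Kinnunen \cite{Ki} and, in the fractional case, by Kinnunen and Saksman \cite{KiSa}. At the endpoint $p=1$, Tanaka \cite{Ta} bounded $\|(\wt Mf)'\|_{L^1(\R)}$ by $2\|f'\|_{L^1(\R)}$. Aldaz and P\'erez L\'azaro \cite{AP} then proved that, for every $f$ of bounded variation, $\wt Mf$ is absolutely continuous and $\var(\wt Mf)\leq\var(f)$.

\smallskip

The fractional counterpart is due to Carneiro and Madrid \cite[Theorem 1]{CM}. Let $q=1/(1-\beta)$ and let
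\begin{equation*}
\var_q(u)=\sup_{x_1<\ldots<x_N}\left(\sum_{n=1}^{N-1}\frac{|u(x_{n+1})-u(x_n)|^q}{(x_{n+1}-x_n)^{q-1}}\right)^{1/q}
\end{equation*}
be the Riesz $q$-variation, so that $\var=\var_1$. They showed that if $\var(f)<\infty$ and $\wt M_\beta f\not\equiv\infty$, then $\wt M_\beta f$ is absolutely continuous and
\begin{equation}\label{CM_bound}
\big\|\big(\wt M_\beta f\big)'\big\|_{L^q(\R)}=\var_q\big(\wt M_\beta f\big)\leq 8^{1/q}\,\var(f).
\end{equation}
They also raised the following problem.

\smallskip

\noindent{\bf Question A.} (Carneiro and Madrid \cite{CM}) What is the best constant in \eqref{CM_bound}?

\smallskip

The proof in \cite{CM} treats Lipschitz functions by an induction with three cases on each monotone piece of a partition, passes to general $f$ by mollification, and quotes \cite{AP} for $\beta=0$. A second approach was found by Luiro and Madrid \cite{LM} in their work on radial functions. Beltran and Madrid \cite[Section 3]{BM} gave a short one-dimensional version of it, for the centered operator on $W^{1,1}(\R)$. It rests on the fact that nearby optimal intervals with comparable averages have comparable lengths, and its constants blow up as $\beta\to0$. Weigt \cite{W} obtained the endpoint bound in all dimensions, also for $\beta>0$. For $\beta=0$, the sharp $L^p$-bounds for the derivative, $1<p<\infty$, were recently found by Liao, Madrid and Palsson \cite{LMP}.

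\subsection{Main results}
Our first result contains the theorem of Carneiro and Madrid, with a smaller constant.

\begin{theorem}\label{Thm1}
Let $0\leq\beta<1$ and $q=1/(1-\beta)$. If $f:\R\to\R$ has bounded variation and $\wt M_\beta f\not\equiv\infty$, then $\wt M_\beta f$ is absolutely continuous,
\begin{equation}\label{pointwise}
\big|\big(\wt M_\beta f\big)'\big|\leq(1-\beta)\,\big(\wt Mf\big)^{\beta}\,\big|\big(\wt Mf\big)'\big|^{1-\beta}
\end{equation}
almost everywhere, and
\begin{equation}\label{norm_bound}
\big\|\big(\wt M_\beta f\big)'\big\|_{L^q(\R)}=\var_q\big(\wt M_\beta f\big)\leq 2^{-\beta}(1-\beta)\,\var(f).
\end{equation}
\end{theorem}

\noindent The reason behind \eqref{pointwise} is simple. The slope of a maximal function is governed by the length of an optimal interval, and a shorter interval gives a steeper slope. Since $\wt M_\beta$ rewards length, its optimal interval at a point is at least as long as an optimal interval of $\wt M$ at the same point. Only one point is considered at a time, so no induction or covering argument is needed. The proof handles $\beta=0$ and $\beta>0$ together, and it uses nothing deeper than Lebesgue's theorems on differentiation. In particular, we do not assume the result of \cite{AP}.

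\smallskip

Integrating \eqref{pointwise} with a little more care, we answer Question A.

\begin{theorem}\label{Thm2}
Under the hypotheses of Theorem \ref{Thm1} we have
\begin{equation}\label{sharp_bound}
\big\|\big(\wt M_\beta f\big)'\big\|_{L^q(\R)}\leq 2^{-\beta}(1-\beta)^{2-\beta}\,\var(f),
\end{equation}
with equality for $f=\chi_{[0,1]}$.
\end{theorem}

To the best of our knowledge, \eqref{pointwise} and \eqref{sharp_bound} are new for $\beta>0$. Several of the tools are not. Lemma \ref{Lem_var} is the variation inequality of \cite{AP}, and the idea of matching peaks of $\wt Mf$ with values of $f$ comes from \cite{Ta, AP}. The translation estimate \eqref{translation} plays the same role as in \cite[Lemma 8]{CM}. Differentiating a maximal function through an optimal interval goes back to Luiro \cite{Lu}; see \cite{LM, LMP} for formulas like ours. Suppressing small scales to obtain a Lipschitz function is a device of Haj\l asz and Mal\'y \cite{HM}, and the optimal balls of such a truncated operator are compared with those of the full one in \cite{BGMW}. A comparison of two maximal operators at the derivative level appears in \cite{BM}, where they are the centered and uncentered operators of the same order $\beta>0$.

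\smallskip

We prove Theorem \ref{Thm1} in Section \ref{Sec2} and Theorem \ref{Thm2} in Section \ref{Sec3}.

\section{Proof of Theorem \ref{Thm1}}\label{Sec2}

Replacing $f$ by $x\mapsto|f(x+)|$ does not change the maximal functions and does not increase the variation. We therefore assume that $f$ is nonnegative and right-continuous. We write $f_I$ for the average of $f$ over $I$, and
\begin{equation*}
u=\wt M_\beta f,\qquad v=\wt Mf.
\end{equation*}
Note that $f\leq v\leq\|f\|_\infty<\infty$ everywhere.

\subsection{Preliminaries}

\begin{lemma}\label{Lem_var}
We have $\var(v)\leq\var(f)$. In particular, $v$ is differentiable a.e. and $\int_\R|v'|\leq\var(f)$.
\end{lemma}

\begin{proof}
In computing $\var(v)$ it suffices to use partitions $x_1<\ldots<x_N$ along which $v$ goes strictly up and down alternately, so that each $x_n$ is a peak or a valley. Let $0<\delta<\min_n|v(x_{n+1})-v(x_n)|$. At a valley put $y_n=x_n$, so that $f(y_n)\leq v(x_n)$. At a peak choose $I\ni x_n$ with $f_I>v(x_n)-\delta$, and then $y_n\in I$ with $f(y_n)\geq f_I$. Since $v\geq f_I$ on $I$, this interval does not reach the adjacent valleys. Hence $y_1<\ldots<y_N$ and
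\begin{equation*}
|f(y_{n+1})-f(y_n)|\geq|v(x_{n+1})-v(x_n)|-\delta.
\end{equation*}
Now sum over $n$ and let $\delta\to0$. The second assertion is Lebesgue's theorem.
\end{proof}

For $\eps>0$ we define
\begin{equation}\label{def_u_eps}
u_\eps(x)=\sup_{I\ni x}\,(|I|+\eps)^{\beta-1}\int_If,
\end{equation}
so that $u_\eps\uparrow u$ pointwise as $\eps\downarrow0$. Translating $I$ by $h$ changes the quantity in the supremum by at most
\begin{equation}\label{translation}
(|I|+\eps)^{\beta-1}\,\|f\|_\infty\,|h|\leq\eps^{\beta-1}\,\|f\|_\infty\,|h|.
\end{equation}
As $u_\eps$ is finite at some point, it is finite everywhere and Lipschitz.

\subsection{The pointwise comparison}
The theorem rests on the following lemma.

\begin{lemma}\label{Lem_key}
If $f$ is continuous at $x$, and $u_\eps$ and $v$ are differentiable at $x$, then
\begin{equation*}
|u_\eps'(x)|\leq(1-\beta)\,v(x)^\beta\,|v'(x)|^{1-\beta}.
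\end{equation*}
\end{lemma}

\begin{proof}
We assume that $u_\eps'(x)<0$, the case $u_\eps'(x)>0$ being symmetric. In particular, $u_\eps(x)>0$.

\subsubsection*{Step 1: The slope of $u_\eps$}
A maximizing sequence of intervals in \eqref{def_u_eps} has bounded lengths. Otherwise, translating them and using \eqref{translation}, we would get $u_\eps(y)\geq u_\eps(x)$ for all $y$, and so $u_\eps'(x)=0$. By compactness, the supremum is attained by an interval $I$ of length $r>0$. Since $u_\eps\geq u_\eps(x)$ on $I$ and $u_\eps'(x)<0$, we must have $I=[x-r,x]$.

The function $y\mapsto(y-x+r+\eps)^{\beta-1}\int_{x-r}^yf$ touches $u_\eps$ from below at $x$, so the two have the same derivative there. Using $f_I\leq v(x)$ and $f(x)\geq0$, we get
\begin{equation}\label{slope_u}
0<-u_\eps'(x)=\frac{(1-\beta)\frac{r}{r+\eps}\,f_I-f(x)}{(r+\eps)^{1-\beta}}\leq(1-\beta)\,\frac{v(x)-f(x)}{r^{1-\beta}}.
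\end{equation}
In particular, $v(x)>f(x)$.

\subsubsection*{Step 2: The slope of $v$}
The interval $I$ maximizes $|J|(|J|+\eps)^{\beta-1}f_J$ among all $J\ni x$, and $t\mapsto t(t+\eps)^{\beta-1}$ is increasing. Hence $f_J\leq f_I$ whenever $J\ni x$ and $|J|\geq r$. Thus intervals of length at most $r$ suffice to compute $v(x)$, and splitting them at $x$ we find
\begin{equation*}
v(x)=\sup_{0<|z-x|\leq r}\,\frac{1}{x-z}\int_z^xf.
\end{equation*}
These averages are continuous in $z$ and tend to $f(x)<v(x)$ as $z\to x$, so the supremum is attained at some $z\neq x$. The function $y\mapsto\frac1{y-z}\int_z^yf$ then touches $v$ from below at $x$, which gives
\begin{equation}\label{slope_v}
|v'(x)|=\frac{v(x)-f(x)}{|x-z|}\geq\frac{v(x)-f(x)}{r}.
\end{equation}
From \eqref{slope_u} and \eqref{slope_v} we obtain $|u_\eps'(x)|\leq(1-\beta)\,(v(x)-f(x))^\beta\,|v'(x)|^{1-\beta}$, and the lemma follows.
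\end{proof}

\subsection{Conclusion}
Let $g=(1-\beta)\,v^\beta\,|v'|^{1-\beta}$. If $\beta>0$, the limits $f(\pm\infty)$ must vanish, for otherwise $u\equiv\infty$, and hence $v\leq\|f\|_\infty\leq\frac12\var(f)$. For all $0\leq\beta<1$, Lemma \ref{Lem_var} therefore gives
\begin{equation}\label{norm_g}
\|g\|_{L^q(\R)}=(1-\beta)\left(\int_\R v^{q-1}|v'|\right)^{1-\beta}\leq2^{-\beta}(1-\beta)\,\var(f).
\end{equation}

Lemma \ref{Lem_key} applies at almost every point and $u_\eps$ is Lipschitz, so $|u_\eps(b)-u_\eps(a)|\leq\int_a^bg$ for all $a<b$. Letting $\eps\to0$, we see that $u$ is finite everywhere and
\begin{equation*}
|u(b)-u(a)|\leq\int_a^bg.
\end{equation*}
Since $g\in L^q(\R)$, it follows that $u$ is absolutely continuous and $|u'|\leq g$ a.e. This is \eqref{pointwise}, and by \eqref{norm_g} it gives the bound for $\|u'\|_{L^q(\R)}$ in \eqref{norm_bound}.

The identity in \eqref{norm_bound} is a classical property of absolutely continuous functions. Indeed, H\"older's inequality on each interval of a partition gives $\var_q(u)\leq\|u'\|_{L^q(\R)}$. Conversely, the step functions given by the difference quotients of $u$ on the grids $2^{-k}\Z$ have $L^q$-norm at most $\var_q(u)$ and converge a.e. to $u'$, so Fatou's lemma gives the opposite inequality. \qed

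\section{Proof of Theorem \ref{Thm2}}\label{Sec3}

We keep the notation of Section \ref{Sec2}. For $\beta=0$ the bounds \eqref{norm_bound} and \eqref{sharp_bound} coincide, so let $\beta>0$. Then $f(\pm\infty)=0$, so for each $\eta>0$ there is $R$ such that $f\leq\eta+\|f\|_\infty\,\chi_{[-R,R]}$. It follows that $v(\pm\infty)=0$. Moreover, $v$ is absolutely continuous, by Theorem \ref{Thm1} with $\beta=0$. Setting $W(x)=\int_{-\infty}^x|v'|$ and $T=W(\infty)\leq\var(f)$, we thus have $v\leq\min\{W,T-W\}$. By \eqref{pointwise} and the substitution $t=W(x)$,
\begin{equation*}
\int_\R|u'|^q\leq(1-\beta)^q\int_\R v^{q-1}|v'|\leq(1-\beta)^q\int_0^T\min\{t,T-t\}^{q-1}\,\dt=2\,(1-\beta)^{q+1}\left(\frac T2\right)^q.
\end{equation*}
Taking $q$-th roots we arrive at \eqref{sharp_bound}.

\smallskip

Finally, let $0\leq\beta<1$ and $f=\chi_{[0,1]}$, so that $\var(f)=2$. Let $d$ be the distance from $x$ to $[0,1]$. An interval that contains $x$ and meets $[0,1]$ in a set of length $m>0$ has length at least $m+d$, and $m(m+d)^{\beta-1}$ is nondecreasing in $m$. Hence $u(x)=(1+d)^{\beta-1}$ and
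\begin{equation*}
\int_\R|u'|^q=2\,(1-\beta)^q\int_1^\infty t^{-q-1}\,\dt=2\,(1-\beta)^{q+1},
\end{equation*}
which gives equality in \eqref{sharp_bound}. \qed

\end{document}
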